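\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Bem}[Theorem]{Remark}
\theoremstyle{plain}
\newtheorem{innerthm}{Theorem}
\newenvironment{customthm}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\renewcommand{\epsilon}{\varepsilon}
\numberwithin{equation}{section}

\title{On the minimization problem for the conformal-bienergy}
\author{Claude}
\date{Autonomous unpublished manuscript}

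\begin{document}

\begin{abstract}
We study the conformal-bienergy $E_2^c$ in dimension four, where it is conformally invariant. Our main result is a sharp topological lower bound. A homotopically non-trivial map from $\s^4$ into a closed manifold with sectional curvature at most $1$ and injectivity radius at least $\pi$ satisfies $E_2^c\geq 32\pi^2/3$. Equality holds exactly for the conformal parametrizations of totally geodesic unit spheres. In particular, the conformal transformations of $\s^4$ are the only absolute minimizers among its self-maps of non-zero degree.

Two other basic properties of the energy of surfaces do not carry over. First, $E_2^c$ does not control the degree: its infimum is less than $16\pi^2$ in every homotopy class of self-maps of $\s^4$. Second, the Eells--Sampson theorem fails for conformal-biharmonic maps, even on domains of positive scalar curvature. Our construction also shows that every closed four-manifold which carries a metric of positive scalar curvature carries one whose Paneitz operator has negative eigenvalues, and one whose Paneitz operator annihilates a non-constant function.
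\end{abstract}

\maketitle

\section{Introduction}

The variational theory of maps $\phi\colon(M^m,g)\to(N^n,h)$ between closed Riemannian manifolds starts from the \emph{energy}
\[
E(\phi):=\frac12\int_M|d\phi|^2\ v_g,
\]
whose critical points, the \emph{harmonic maps}, have vanishing tension field $\tau(\phi)$. When $M$ is a surface, $E$ is conformally invariant and the following facts are classical.
\begin{itemize}
\item[(A)] Among the maps $\s^2\to\s^2$ of non-zero degree, the energy is minimized precisely by the conformal transformations.
\item[(B)] The energy controls the topology: $E(\phi)\geq4\pi|\deg\phi|$ for maps $\s^2\to\s^2$.
\item[(C)] If $N$ has non-positive sectional curvature, then every homotopy class contains a harmonic map, which is a minimizer, and null-homotopic harmonic maps are constant. This holds for any closed domain, by the work of Eells and Sampson \cite{ES}.
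\end{itemize}

The four-dimensional counterpart of $E$ was found by B\'erard \cite{Be}. It is obtained from the \emph{bienergy} $E_2(\phi):=\frac12\int_M|\tau(\phi)|^2\,v_g$ by adding curvature terms,
\begin{equation}\label{eq:def}
E_2^c(\phi):=E_2(\phi)+\frac12\int_M\tr\langle d\phi(T(\cdot)),d\phi(\cdot)\rangle\ v_g,\qquad T:=\frac23\Scal\Id-2\Ric .
\end{equation}
Following Branding, Nistor and Oniciuc \cite{BNO}, we call $E_2^c$ the \emph{conformal-bienergy} and its critical points \emph{c-biharmonic maps}. For $m=4$ the functional is conformally invariant, and on real-valued functions it is the quadratic form of the Paneitz operator. The purpose of this article is to decide which of (A), (B) and (C) remain true for $E_2^c$.

Let us recall what is known. The identity map of $\s^m$ is a stable critical point of $E_2^c$ exactly for $m\leq4$ (see \cite{BNO}). For $m\geq5$ the infimum of $E_2^c$ in its homotopy class is zero (see \cite{BNO2}). These results do not determine the infimum in the conformally invariant dimension. The difficulty is that $E_2^c$ is not coercive: for maps into a unit sphere we have $|\tau(\phi)|^2=|\Delta\phi|^2-|d\phi|^4$, and the two terms have the same scaling. This cancellation is absent from the extrinsic functional treated by Gastel and Nerf \cite{GN}.

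Concerning (C), Biquard and Madani \cite{BM} proved that every homotopy class of maps from $M^4$ to a non-positively curved target contains a c-biharmonic map, under two assumptions on $M$. Its Yamabe constant must be positive, and its total $Q$-curvature must satisfy a lower bound in terms of that constant. Conditions of this kind are also those under which Gursky \cite{Gu} and Gursky and Viaclovsky \cite{GV} showed that the Paneitz operator is non-negative, with only constants in its kernel. Uniqueness of c-biharmonic maps under a small energy assumption was obtained by Lin and Zhu \cite{LZ}.

We now describe our results. The main one establishes (A), for arbitrary targets.

\begin{customthm}{\ref{thm:sharp}}
Let $N$ be a closed Riemannian manifold with sectional curvature at most $1$ and injectivity radius at least $\pi$. If a smooth map $\phi\colon\s^4\to N$ is not null-homotopic, then
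\[
E_2^c(\phi)\geq\frac{32\pi^2}{3}.
\]
Equality holds if and only if $\phi=\iota\circ\sigma$, where $\sigma$ is a conformal transformation of $\s^4$ and $\iota\colon\s^4\to N$ is a totally geodesic isometric embedding.
\end{customthm}

Every closed manifold satisfies these hypotheses after rescaling. The theorem identifies all minimizers in the generators of $\pi_4(\s^4)$ and $\pi_4(\mathbb{H}P^n)$. It also shows that the inverse stereographic projection of $\R^4$, which is not harmonic, is an absolute minimizer of the ordinary bienergy (Corollary \ref{cor:flat}).

The proof combines Hersch's balancing argument \cite{He}, which we carry out in the metric cone over $N$, with Gromov's form of the Wirtinger inequality for CAT(0) spaces \cite{Gr}. Conformal transformations of the domain were used earlier to estimate the energy of harmonic maps between spheres, see \cite{Ra}.

One might expect the bound to grow with the degree, as in (B). It does not. Denote by $\mathcal{I}(d)$ the infimum of $E_2^c$ over the smooth maps $\s^4\to\s^4$ of degree $d$.

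\begin{customthm}{\ref{thm:degree}}
We have $\mathcal{I}(\pm1)=32\pi^2/3$. There exists $\eta>0$ such that
\[
\frac{32\pi^2}{3}+\eta\leq\mathcal{I}(d)<16\pi^2\qquad\text{for all }|d|\geq2 .
\]
\end{customthm}

The upper bound comes from the harmonic maps of Smith \cite{Sm}. It shows that a map of arbitrarily high degree can have less conformal-bienergy than two copies of the identity.

Next we turn to (C). The hypothesis on the $Q$-curvature in \cite{BM} cannot be dropped.

\begin{customthm}{\ref{thm:nonexistence}}
There exists a metric of positive scalar curvature on $\s^1\times\s^3$ for which every c-biharmonic map $\s^1\times\s^3\to\s^1$ is null-homotopic.
\end{customthm}

The mechanism behind this example is local, and it can be implanted in any four-manifold of positive scalar curvature.

\begin{customthm}{\ref{thm:psc}}
Let $M^4$ be a closed manifold which admits a metric of positive scalar curvature.
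\begin{itemize}
\item[i)] For every $k\geq1$ there is a metric of positive scalar curvature on $M$ whose Paneitz operator has at least $k$ negative eigenvalues, and for which $E_2^c$ is unbounded from below in every homotopy class of maps into every closed Riemannian manifold.
\item[ii)] There is a metric of positive scalar curvature on $M$ whose Paneitz operator annihilates a non-constant function. For this metric, every closed Riemannian manifold is the target of non-constant null-homotopic c-biharmonic maps.
\end{itemize}
\end{customthm}

We are not aware of earlier examples showing that, in dimension four, positive scalar curvature alone implies neither the non-negativity of the Paneitz operator nor the triviality of its kernel. In the last section we show that a non-constant c-biharmonic map from $\s^m$, $m\geq5$, is never stable (Theorem \ref{thm:unstable}). This was proved in \cite{BNO} for maps that are also harmonic.

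Two questions are not settled here. We do not know the value of $\mathcal{I}(d)$ for $|d|\geq2$, nor whether it is attained. Also, our non-existence example has a flat target. For targets of strictly negative curvature we show only that minimizers need not exist and that uniqueness fails.

We use the conventions of \cite{BNO}. In particular, $\Delta$ has non-negative spectrum and $\s^m$ is the unit sphere. All manifolds are connected and of positive dimension, and all maps are smooth.

\section{Preliminaries}

\subsection{Conformal transformations}
If $\tilde g=e^{2\rho}g$, then the tension field of $\phi$ with respect to $\tilde g$ is
\begin{equation}\label{eq:tension}
e^{-2\rho}\left(\tau(\phi)+(m-2)\,d\phi(\nabla\rho)\right).
\end{equation}
For $m=4$, the integrands of \eqref{eq:def} for $g$ and $\tilde g$, taken with their volume forms, differ by the divergence of a vector field bounded by a constant times $|d\phi|^2|\nabla\rho|$ (see \cite{Be} and \cite[Section 2.2]{BNO}). This is the conformal invariance of $E_2^c$.

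On the unit sphere $\s^m$ we have
\begin{equation}\label{eq:sphere}
E_2^c=E_2+\frac23(m-1)(m-3)E .
\end{equation}
For $a$ in the open unit ball $B^5\subset\R^5$, consider the conformal transformation
\[
\sigma_a\colon\s^4\to\s^4,\qquad\sigma_a(x)=a+\frac{1-|a|^2}{|x+a|^2}(x+a).
\]
If $a\to p\in\s^4$, then $\sigma_a(x)\to p$ for every $x\neq-p$. The inverse of $\sigma_a$ is $\sigma_{-a}$, and $\sigma_{-a}^*g=e^{2\rho_a}g$ with $e^{\rho_a}=(1-|a|^2)/|x-a|^2$. Thus, for every $\phi\colon\s^4\to N$ and every $a\in B^5$,
\begin{align}
E_2^c(\phi)&=E_2(\phi\circ\sigma_a)+\int_{\s^4}|d(\phi\circ\sigma_a)|^2\ v_g,\label{eq:gauge}\\
E_2(\phi\circ\sigma_a)&=\frac12\int_{\s^4}|\tau(\phi)+2\,d\phi(\nabla\rho_a)|^2\ v_g.\label{eq:gauge-tau}
\end{align}
We write $\mu$ for the invariant probability measure on $\s^4$, so that $v_g=\frac{8\pi^2}{3}\,d\mu$.

\subsection{The cone over the target}\label{sec:cone}
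Let $N$ be closed, with sectional curvature at most $1$ and injectivity radius at least $\pi$. Then $N$ is a CAT(1) space \cite[II.1A.6 and II.4.16]{BH}. Set $d_\pi=\min\{d_N,\pi\}$. The Euclidean cone $CN$ is obtained from $[0,\infty)\times N$ by collapsing $\{0\}\times N$, with the distance $D$ given by
\[
D^2\big((r,p),(r',p')\big)=r^2+r'^2-2rr'\cos d_\pi(p,p').
\]
By Berestovskii's theorem \cite[II.3.14]{BH}, $CN$ is a complete CAT(0) space. We identify $N$ with $\{1\}\times N$, which does not change the speed of curves.

We need two properties of a complete CAT(0) space. First, the squared distance from a point is strictly convex along geodesics. Second, \emph{Reshetnyak's majorization theorem} holds (see \cite{Re} and \cite{AKP}): for every closed Lipschitz curve $c$ there exists a closed curve $\tilde c$ in the Euclidean plane, defined on the same circle and having the same speed, such that
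\begin{equation}\label{eq:major}
D(c(s),c(t))\leq|\tilde c(s)-\tilde c(t)|\qquad\text{for all }s,t .
\end{equation}

\subsection{The Paneitz operator}
On a closed four-manifold, the Paneitz operator is $Pf=\Delta^2f-\Div(T\nabla f)$. It satisfies $P_{e^{2\rho}g}=e^{-4\rho}P_g$, so its kernel and the number of its negative eigenvalues are conformal invariants. For closed $1$-forms we set
\[
\B(\alpha,\beta):=\int_M\left(d^*\alpha\ d^*\beta+\langle T\alpha,\beta\rangle\right)v_g,
\qquad\text{so that}\qquad\B(df_1,df_2)=\int_Mf_1\,Pf_2\ v_g .
\]
If $\gamma\colon\R\to N$ is a unit speed geodesic, then
\begin{equation}\label{eq:geodesic}
E_2^c(\gamma\circ f)=\frac12\B(df,df).
\end{equation}
Moreover, $\gamma\circ f$ is c-biharmonic if and only if $Pf=0$. Indeed, its differential and its tension field are both parallel to $\gamma'$, so the curvature of $N$ drops out of the Euler--Lagrange equation.

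Similarly, let $\phi\colon M\to\s^1$ and let $\alpha$ be the pull-back of the angular form. Then $E_2^c(\phi)=\frac12\B(\alpha,\alpha)$, and $\phi$ is c-biharmonic if and only if
\begin{equation}\label{eq:circle}
\B(\alpha,df)=0\qquad\text{for all }f\in C^\infty(M).
\end{equation}

\section{Minimizing maps from the four-sphere}

\subsection{The sharp lower bound}
In this subsection $N$ is as in Section \ref{sec:cone}. We first select a convenient conformal parametrization.

\begin{Lemma}\label{lem:balance}
If $\phi\colon\s^4\to N$ is not null-homotopic, then there exists $a\in B^5$ such that $\psi=\phi\circ\sigma_a$ satisfies
\begin{equation}\label{eq:balanced}
\int_{\s^4}\cos d_\pi(p,\psi(x))\,d\mu(x)\leq0\qquad\text{for all }p\in N .
\end{equation}
\end{Lemma}

\begin{proof}
Let
\[
F(a,p)=\int_{\s^4}\cos d_\pi\big(p,\phi(\sigma_a(x))\big)\,d\mu(x).
\]
By dominated convergence, $F$ extends continuously to $\overline{B^5}\times N$, with $F(a,p)=\cos d_\pi(p,\phi(a))$ for $a\in\s^4$. For such $a$, the unique maximum point of $F(a,\cdot)$ is $\phi(a)$.

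Suppose that $r(a):=\max_pF(a,p)$ is positive for every $a\in B^5$. For fixed $a$, the function
\[
CN\ni(r,p)\longmapsto\int_{\s^4}D^2\big((r,p),\phi(\sigma_a(x))\big)\,d\mu(x)=r^2+1-2rF(a,p)
\]
is strictly convex, so it has at most one minimum point. Its minimum points are the pairs $(r(a),p)$ where $p$ maximizes $F(a,\cdot)$. Since $r(a)>0$, distinct points $p$ give distinct points of the cone. Hence $F(a,\cdot)$ has a unique maximum point $p(a)$.

The resulting map $\overline{B^5}\to N$, $a\mapsto p(a)$, has closed graph. As $N$ is compact, it is continuous. It extends $\phi$, which is a contradiction.
\end{proof}

Let $\nu$ be the invariant probability measure on the unit tangent bundle $U\s^4$. For $\psi\colon\s^4\to N$ and $\theta\in[0,\pi]$ we define
\[
I(\theta):=\int_{U\s^4}D^2\big(\psi(x),\psi(\cos\theta\,x+\sin\theta\,\xi)\big)\,d\nu(x,\xi).
\]
The next lemma is the Wirtinger inequality of \cite{Gr}, averaged over great circles. We include its proof.

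\begin{Lemma}\label{lem:wirtinger}
For every $\psi\colon\s^4\to N$ and every $\theta\in[0,\pi]$,
\[
I(\theta)\leq\frac{1-\cos\theta}{2}\int_{\s^4}|d\psi|^2\,d\mu .
\]
\end{Lemma}

\begin{proof}
Fix $(x,\xi)\in U\s^4$ and consider the closed curve $c(t)=\psi(\cos t\,x+\sin t\,\xi)$ in $CN$. Let $\tilde c(t)=\sum_{k\in\mathbb{Z}}c_ke^{ikt}$ be a plane curve as in \eqref{eq:major}. Since $|\sin(k\theta/2)|\leq|k|\sin(\theta/2)$, we get
\begin{align*}
\frac1{2\pi}\int_0^{2\pi}D^2(c(t),c(t+\theta))\,dt&\leq\sum_k4\sin^2\left(\frac{k\theta}2\right)|c_k|^2\\
&\leq2(1-\cos\theta)\sum_kk^2|c_k|^2=\frac{1-\cos\theta}{\pi}\int_0^{2\pi}|c'(t)|^2\,dt .
\end{align*}
We integrate this over $U\s^4$. The measure $\nu$ is invariant under the geodesic flow, and
\begin{equation}\label{eq:average}
\int_{U\s^4}|d\psi(\xi)|^2\,d\nu=\frac14\int_{\s^4}|d\psi|^2\,d\mu .
\end{equation}
The claim follows.
\end{proof}

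\begin{Theorem}\label{thm:sharp}
Let $N$ be a closed Riemannian manifold with sectional curvature at most $1$ and injectivity radius at least $\pi$. If a smooth map $\phi\colon\s^4\to N$ is not null-homotopic, then
\[
E_2^c(\phi)\geq\frac{32\pi^2}{3}.
\]
Equality holds if and only if $\phi=\iota\circ\sigma$, where $\sigma$ is a conformal transformation of $\s^4$ and $\iota\colon\s^4\to N$ is a totally geodesic isometric embedding.
\end{Theorem}

\begin{proof}
Let $\psi=\phi\circ\sigma_a$ be given by Lemma \ref{lem:balance}. We apply \eqref{eq:balanced} with $p=\psi(y)$ and integrate in $y$. Passing to polar coordinates and using Lemma \ref{lem:wirtinger}, we find
\begin{equation}\label{eq:chain}
2\leq\iint D^2(\psi(x),\psi(y))\,d\mu(x)\,d\mu(y)=\frac34\int_0^\pi I(\theta)\sin^3\theta\,d\theta\leq\frac12\int_{\s^4}|d\psi|^2\,d\mu .
\end{equation}
Therefore $\int|d\psi|^2d\mu\geq4$, and \eqref{eq:gauge} gives
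\[
E_2^c(\phi)\geq E_2(\psi)+4\cdot\frac{8\pi^2}{3}\geq\frac{32\pi^2}{3}.
\]

Assume now that equality holds. Then $\int|d\psi|^2d\mu=4$ and both inequalities in \eqref{eq:chain} are equalities. As $I$ is continuous, equality holds in Lemma \ref{lem:wirtinger} for every $\theta$. For $\theta=\pi$ this reads
\[
\int_{\s^4}D^2(\psi(x),\psi(-x))\,d\mu(x)=4 .
\]
Since $D\leq2$ on $N\times N$, we conclude that $d_N(\psi(x),\psi(-x))\geq\pi$ for all $x$.

Consequently, each curve $c(t)=\psi(\cos t\,x+\sin t\,\xi)$, $t\in[0,\pi]$, satisfies
\[
\frac1\pi\int_0^\pi|c'|^2\,dt\geq\left(\frac1\pi\int_0^\pi|c'|\,dt\right)^2\geq1 .
\]
By \eqref{eq:average}, the left-hand side has mean value $1$ over $U\s^4$. So both inequalities are equalities for every $(x,\xi)$, that is, every such $c$ is a minimizing geodesic of unit speed. Hence $\psi$ preserves distances and maps geodesics to geodesics. It is a totally geodesic isometric embedding, and $\phi=\psi\circ\sigma_{-a}$.

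Conversely, a totally geodesic isometric embedding $\iota$ has $\tau(\iota)=0$ and $|d\iota|^2=4$. Thus $E_2^c(\iota\circ\sigma)=E_2^c(\iota)=32\pi^2/3$.
\end{proof}

The theorem applies to $\s^4$ and to $\mathbb{H}P^n$, the latter normalized to have sectional curvature in $[1/4,1]$ if $n\geq2$. The totally geodesic unit four-spheres of $\mathbb{H}P^n$ are the projective lines, and they generate $\pi_4(\mathbb{H}P^n)$. We obtain

\begin{Cor}\label{cor:identity}
Among all maps $\s^4\to\s^4$ of non-zero degree, $E_2^c$ is minimized exactly by the conformal transformations. Among all homotopically non-trivial maps $\s^4\to\mathbb{H}P^n$, it is minimized exactly by the conformal parametrizations of projective lines.
\end{Cor}

\begin{Cor}\label{cor:flat}
Let $N$ be as in Theorem \ref{thm:sharp} and let $\Pi$ be the stereographic projection from $\s^4$ to $\R^4$. If $\phi\colon\s^4\to N$ is not null-homotopic, then $\varphi=\phi\circ\Pi^{-1}$ satisfies
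\[
\int_{\R^4}|\tau(\varphi)|^2\,dx\geq\frac{64\pi^2}{3}.
\]
Equality holds for $\varphi=\Pi^{-1}\colon\R^4\to\s^4$.
\end{Cor}

\begin{proof}
On $\R^4$ we have $T=0$. The round metric is $e^{2\rho}dx^2$ with $|\nabla\rho|=O(|x|^{-1})$, and $|d\varphi|^2=O(|x|^{-4})$. The divergence term relating the two integrands therefore integrates to zero, and $E_2(\varphi)=E_2^c(\phi)$.
\end{proof}

\subsection{Maps of higher degree}

\begin{Theorem}\label{thm:degree}
We have $\mathcal{I}(\pm1)=32\pi^2/3$. There exists $\eta>0$ such that
\[
\frac{32\pi^2}{3}+\eta\leq\mathcal{I}(d)<16\pi^2\qquad\text{for all }|d|\geq2 .
\]
\end{Theorem}

\begin{proof}
The first statement follows from Theorem \ref{thm:sharp}.

\medskip\noindent\textbf{The upper bound.}
Composing with a reflection, we may assume $d\geq2$. We write the points of $\s^4\subset\R^3\times\mathbb{C}$ as
\[
(y,z)=(\sin s\ \xi,\cos s\ e^{i\vartheta}),\qquad\xi\in\s^2,\quad s\in[0,\pi/2].
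\]
By Smith's theorem (see \cite{Sm} and \cite{ER}), the join of the identity of $\s^2$ with $e^{i\vartheta}\mapsto e^{id\vartheta}$ has a harmonic representative. More precisely, there is a smooth harmonic map of degree $d$ of the form
\[
\phi_d(y,z)=\left(\sin\alpha(s)\ \xi,\ \cos\alpha(s)\ e^{id\vartheta}\right),
\]
where $\alpha(0)=0$, $\alpha(\pi/2)=\pi/2$ and $0<\alpha<\pi/2$ in between.

On $\Omega=\{y\neq0\}$ the function $u=\sin\alpha$ is smooth, positive and non-constant. The first three components of the equation $\Delta\phi_d=|d\phi_d|^2\phi_d$ give
\[
\Delta u+\frac{2}{|y|^2}u=|d\phi_d|^2u .
\]
We multiply by $\zeta^2/u$, with $\zeta\in C_c^\infty(\Omega)$, and integrate by parts:
\[
\int_{\s^4}\left(|d\phi_d|^2\zeta^2+|\nabla\zeta-\zeta\nabla\log u|^2\right)v_g=\int_{\s^4}\left(\frac{2\zeta^2}{|y|^2}+|\nabla\zeta|^2\right)v_g .
\]
The complement of $\Omega$ has codimension three. Hence there are cut-off functions $0\leq\zeta_k\leq1$ in $C_c^\infty(\Omega)$ which equal $1$ for $|y|\geq1/k$ and satisfy $\int|\nabla\zeta_k|^2v_g\to0$. By Fatou's lemma,
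\[
\int_{\s^4}\left(|d\phi_d|^2+|\nabla\log u|^2\right)v_g\leq\int_{\s^4}\frac{2}{|y|^2}\ v_g=2\cdot4\pi\cdot2\pi\int_0^{\pi/2}\cos s\,ds=16\pi^2 .
\]
Since $\phi_d$ is harmonic and $u$ is not constant, $E_2^c(\phi_d)=\int|d\phi_d|^2v_g<16\pi^2$.

\medskip\noindent\textbf{The lower bound.}
Suppose that there are maps $\phi_k\colon\s^4\to\s^4$ with $|\deg\phi_k|\geq2$ and $E_2^c(\phi_k)\to32\pi^2/3$. Define
\[
U_k(a)=\int_{\s^4}\phi_k\circ\sigma_a\,d\mu\in\R^5 .
\]
This map is smooth on $B^5$ and extends continuously to $\overline{B^5}$, with boundary values $\phi_k$. In particular, it has a zero. After composing $\phi_k$ with a conformal transformation we may assume $U_k(0)=0$.

The first positive eigenvalue of $\s^4$ is $4$. So, if $a_k$ is any zero of $U_k$, then $\int|d(\phi_k\circ\sigma_{a_k})|^2d\mu\geq4$, and \eqref{eq:gauge} yields
\begin{equation}\label{eq:small}
E_2(\phi_k\circ\sigma_{a_k})\to0,\qquad\int_{\s^4}|d(\phi_k\circ\sigma_{a_k})|^2\,d\mu\to4 .
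\end{equation}
We apply this first with $a_k=0$. Expanding in spherical harmonics, we see that a subsequence of $\phi_k$ converges in $W^{1,2}$ to a linear map $x\mapsto Ax$. The limit takes values in $\s^4$, so $A\in O(5)$.

After a change of variables, $U_k(a)=\int\phi_k\,e^{4\rho_a}d\mu$. Hence $U_k\to AU$ in $C^1_{\mathrm{loc}}(B^5)$, where $U(a)=\int\sigma_a\,d\mu$. For $a\neq0$ the map $\sigma_a$ moves points towards $a/|a|$, so $\langle U(a),a\rangle>0$. Moreover, $dU_0=\frac85\Id$. It follows that, for every $R<1$ and all large $k$, the origin is the only zero of $U_k$ in $\{|a|\leq R\}$, and that this zero is non-degenerate.

Since $|\deg\phi_k|\geq2$, the map $U_k$ must have another zero $a_k$. Along a subsequence, $a_k\to p\in\s^4$. We now use \eqref{eq:small} for both zeros. Together with \eqref{eq:gauge-tau}, it gives
\[
\int_{\s^4}|d\phi_k(\nabla\rho_{a_k})|^2\ v_g\to0 .
\]
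On the other hand, $\nabla\rho_{a_k}$ converges locally uniformly on $\s^4\setminus\{p\}$ to $-\nabla\log|x-p|^2$, which is not identically zero, and $d\phi_k$ converges in $L^2$ to the differential of an isometry. This is a contradiction.
\end{proof}

\begin{Bem}
The maps $\phi_d$ are c-biharmonic by \eqref{eq:sphere}, and $\int|d\phi_d|^4v_g\to\infty$ because their degrees are unbounded. Thus $E_2^c$ does not control the $W^{1,4}$-norm, even on its critical points.
\end{Bem}

\section{Domains of positive scalar curvature}

\subsection{A family of metrics on the cylinder}\label{sec:cylinder}
Let $\theta_1,\theta_2,\theta_3$ be a left-invariant orthonormal coframe on $\s^3$. For $\epsilon>0$ and a positive function $b=b(t)$, consider
\[
g_b=dt^2+\epsilon^2\left(b^2\theta_1^2+b^{-1}(\theta_2^2+\theta_3^2)\right).
\]
The slices $\{t\}\times\s^3$ are Berger spheres. They all have the same volume $V$, and their scalar curvature is $\epsilon^{-2}\Theta(b)$, where
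\[
\Theta(b)=8b-2b^4 .
\]
Their principal curvatures are $b'/b$, $-b'/(2b)$, $-b'/(2b)$. So they are minimal, and the squared norm of their second fundamental form is $\kappa=\frac32(b'/b)^2$. The Riccati and Gauss equations give
\begin{equation}\label{eq:curv}
\Ric(\partial_t,\partial_t)=-\kappa,\qquad\Scal=\epsilon^{-2}\Theta(b)-\kappa .
\end{equation}
Therefore, for functions $u_1,u_2$ of $t$,
\begin{equation}\label{eq:reduced}
\B(u_1dt,u_2dt)=V\int\left(u_1'u_2'+q\,u_1u_2\right)dt,\qquad q=\frac23\epsilon^{-2}\Theta(b)+\frac43\kappa .
\end{equation}

The function $\Theta$ has a simple zero at $4^{1/3}$. Hence a very small variation of $b$ near this value produces any prescribed scalar curvature of the slices. To make use of this, we fix a non-constant function $w\in C^\infty(\R)$ with $w>0$, with $w=1$ outside $(-1,1)$, and so close to $1$ that
\[
W:=\frac{4w''}{w}\qquad\text{satisfies}\qquad|W|\leq\frac18 .
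\]

\begin{Lemma}\label{lem:test}
There exist $\ell>2$, $\delta_0\in(0,1)$ and $u\in C_c^\infty(-\ell/2,\ell/2)$ such that
\[
\int u\,dt=0\qquad\text{and}\qquad\int\left(u'^2+(W+2\delta_0)u^2\right)dt<0 .
\]
\end{Lemma}

\begin{proof}
Choose $\chi_1,\chi_2\in C_c^\infty(-1/2,1/2)$ with $\int\chi_1=0$ and $\int\chi_2=1$, such that $\chi_1=1$ and $\chi_2=0$ near $0$. Set
\[
u(t)=w(t)\,\chi_1(t/\ell)-\frac1\ell\,\chi_2(t/\ell)\int(w-1).
\]
For large $\ell$ we have $\int u=0$ and $u=w$ on $[-1,1]$. Moreover,
\[
\int\left(u'^2+Wu^2\right)dt=\int_{-1}^1\left(w'^2+4ww''\right)dt+O(\ell^{-1})=-3\int w'^2\,dt+O(\ell^{-1}).
\]
We fix $\ell$ so that this is negative, and then take $\delta_0$ small.
\end{proof}

For $\delta\in[\delta_0,1]$ and small $\epsilon$, we define the smooth function $b$, close to $4^{1/3}$, by
\begin{equation}\label{eq:profile}
\Theta(b)=\epsilon^2\left(\delta+\frac{6w''}{w}\right).
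\end{equation}
Then $b'=O(\epsilon^2)$ uniformly in $\delta$, so $\kappa=O(\epsilon^4)$. From now on $\epsilon$ is small enough that $\kappa<\delta_0$. By \eqref{eq:curv}, the conformal metric $w^2g_b$ has scalar curvature
\begin{equation}\label{eq:positive}
w^{-3}\left(-6w''+\Scal\,w\right)=w^{-2}(\delta-\kappa)>0 .
\end{equation}
On the other hand, the potential in \eqref{eq:reduced} is
\begin{equation}\label{eq:q}
q=W+\frac23\delta+\frac43\kappa .
\end{equation}
For $\delta=\delta_0$ we have $q\leq W+2\delta_0$, and Lemma \ref{lem:test} gives
\begin{equation}\label{eq:negative}
\B(u\,dt,u\,dt)<0 .
\end{equation}

\subsection{A homotopy class without c-biharmonic maps}

\begin{Theorem}\label{thm:nonexistence}
There exists a metric of positive scalar curvature on $\s^1\times\s^3$ for which every c-biharmonic map $\s^1\times\s^3\to\s^1$ is null-homotopic.
\end{Theorem}

\begin{proof}
We identify the endpoints of $[-\ell/2,\ell/2]$ and regard $w$ and $b$ as functions on $\R/\ell\mathbb{Z}$. By \eqref{eq:positive} and conformal invariance, it is enough to prove the statement about maps for the metric $g_b$, with a suitable $\delta\in[\delta_0,1]$. Let
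\[
\lambda(\delta)=\min\left\{\int\left(v'^2+qv^2\right)dt\ \middle|\ v\in W^{1,2}(\R/\ell\mathbb{Z}),\ \int v\,dt=0,\ \int v^2\,dt=1\right\}.
\]
This function is continuous. We have $\lambda(\delta_0)<0$ by \eqref{eq:negative}. Also $\lambda(1)>0$, since $q\geq\frac23-\frac18$ for $\delta=1$. We fix $\delta$ with $\lambda(\delta)=0$, and a corresponding minimizer $v$. It is smooth and satisfies
\begin{equation}\label{eq:multiplier}
-v''+qv=c
\end{equation}
for some constant $c$.

We claim that $c\neq0$. Suppose that $v$ vanishes somewhere in $[-1,1]$. Then $\int_{-1}^1v^2\leq4\int_{-1}^1v'^2$, and \eqref{eq:q} gives
\[
0=\int\left(v'^2+qv^2\right)dt\geq\frac12\int v'^2\,dt+\frac23\delta>0,
\]
which is impossible. So we may assume $v>0$ on $[-1,1]$. Since $v$ has mean value zero, it attains a negative minimum outside $[-1,1]$, where $q>0$. Evaluating \eqref{eq:multiplier} at this point shows that $c<0$.

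Again because $\int v=0$, there is a periodic function $f_0(t)$ with $f_0'=v$. By \eqref{eq:reduced} and \eqref{eq:multiplier}, every periodic function $f(t)$ satisfies
\[
\int f\,Pf_0\ v_g=Vc\int f'\,dt=0 .
\]
Left translations of $\s^3$ are isometries of $g_b$, so $Pf_0$ depends only on $t$. Hence $Pf_0=0$. The same formulas give
\[
\B(dt,df_0)=Vc\,\ell\neq0 .
\]

Now let $\phi\colon\s^1\times\s^3\to\s^1$ be c-biharmonic. The pull-back of the angular form can be written as $\alpha=\beta\,dt+df$, with $\beta\in\R$ and $f\in C^\infty(\s^1\times\s^3)$. By \eqref{eq:circle},
\[
0=\B(\alpha,df_0)=\beta\,Vc\,\ell+\int f\,Pf_0\ v_g=\beta\,Vc\,\ell .
\]
Thus $\beta=0$, so $\alpha$ is exact and $\phi$ is null-homotopic.
\end{proof}

\subsection{Arbitrary four-manifolds}

\begin{Theorem}\label{thm:psc}
Let $M^4$ be a closed manifold which admits a metric of positive scalar curvature.
\begin{itemize}
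\item[i)] For every $k\geq1$ there is a metric of positive scalar curvature on $M$ whose Paneitz operator has at least $k$ negative eigenvalues, and for which $E_2^c$ is unbounded from below in every homotopy class of maps into every closed Riemannian manifold.
\item[ii)] There is a metric of positive scalar curvature on $M$ whose Paneitz operator annihilates a non-constant function. For this metric, every closed Riemannian manifold is the target of non-constant null-homotopic c-biharmonic maps.
\end{itemize}
\end{Theorem}

\begin{proof}
We apply the connected sum construction of Gromov and Lawson \cite{GL} to $M\#\s^4\cong M$. It gives a metric $g_0$ of positive scalar curvature which, inside a smoothly embedded closed ball $K$, contains the product of an interval with a round three-sphere. We take $\delta=\delta_0$ and $\epsilon$ as in Section \ref{sec:cylinder}, and rescale $g_0$ so that this sphere has radius $\epsilon$. The cylinder can be made arbitrarily long, and its metric is $g_b$ with $b\equiv1$. We modify it in two steps.

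First, let $b_*$ be the solution of $\Theta(b_*)=\epsilon^2\delta_0$ near $4^{1/3}$. We let $b$ increase from $1$ to $b_*$, stay equal to $b_*$ on an interval of length $k\ell$, and return to $1$. We do this so slowly that $\kappa<\delta_0$. Since $\Theta$ is decreasing on $[1,b_*]$, formula \eqref{eq:curv} gives $\Scal\geq\delta_0-\kappa>0$.

Second, on each of $k$ consecutive subintervals of length $\ell$ we replace the metric by a translate of $w^2g_b$, with $b$ given by \eqref{eq:profile}. Near the ends of these subintervals we have $w=1$ and $b=b_*$, so the result is a smooth metric $g$. Its scalar curvature is positive by \eqref{eq:positive}.

\medskip\noindent\textbf{Proof of i).}
Let $u$ be the function of Lemma \ref{lem:test}. Since $\int u=0$, it has a primitive with compact support in $(-\ell/2,\ell/2)$. Its translates are functions $f_1,\dots,f_k$ on $M$ with disjoint supports in the interior of $K$. By \eqref{eq:negative} and conformal invariance, $\B(df_j,df_j)<0$. Hence $P_g$ has at least $k$ negative eigenvalues.

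Every homotopy class of maps $M\to N$ contains a map $\phi$ which is constant on $K$. Let $\gamma$ be a unit speed geodesic starting at this constant value. Define $\phi_s=\gamma\circ(sf_1)$ on $K$ and $\phi_s=\phi$ elsewhere. These maps are smooth and homotopic to $\phi$. By \eqref{eq:geodesic},
\[
E_2^c(\phi_s)=E_2^c(\phi)+\frac{s^2}{2}\B(df_1,df_1)\to-\infty\qquad\text{as }s\to\infty .
\]

\medskip\noindent\textbf{Proof of ii).}
The metrics $g_0$ and $g$ are joined by a path of metrics of positive scalar curvature. Indeed, this is clear for the rescaling and for the stretching of the cylinder. For the first step we use $b^s$, $s\in[0,1]$, which stays in $[1,b_*]$ and does not increase $\kappa$. For the second step we replace $w$ by $1+s(w-1)$, $s\in[0,1]$. If $\epsilon$ is small, then $\kappa<\delta_0$ for all $s$, and \eqref{eq:positive} continues to hold.

Choose $k$ larger than the number of negative eigenvalues of $P_{g_0}$. The eigenvalues depend continuously on the metric. If the kernel consisted of the constants along the whole path, then the number of negative eigenvalues would not change, in contradiction with i). So, for some metric on the path, there is a non-constant function $f$ with $Pf=0$. For every unit speed geodesic $\gamma$ in $N$, the map $\gamma\circ f$ is then non-constant, null-homotopic and c-biharmonic.
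\end{proof}

\section{Further results in higher dimensions}

In dimension four, the conformal transformations of the domain leave $E_2^c$ unchanged, and this is what made Theorem \ref{thm:sharp} possible. In higher dimensions they destabilize every non-constant critical point. The argument follows the averaging method of Xin \cite{Xi}.

\begin{Theorem}\label{thm:unstable}
If $m\geq5$, then every non-constant c-biharmonic map $\phi\colon\s^m\to N$ is unstable.
\end{Theorem}

\begin{proof}
Let $x_1,\dots,x_{m+1}$ be the coordinate functions of $\s^m$ and let $\sigma_i^t$ be the flow of $\nabla x_i$. Then $(\sigma_i^t)^*g=e^{2\rho_i}g$, where $e^{-\rho_i}=\cosh t+x_i\sinh t$. Set $\phi_{i,t}=\phi\circ(\sigma_i^t)^{-1}$ and $C=\frac23(m-1)(m-3)$. By \eqref{eq:tension} and \eqref{eq:sphere},
\[
E_2^c(\phi_{i,t})=\frac12\int_{\s^m}\left(e^{(m-4)\rho_i}\left|\tau(\phi)+(m-2)\,d\phi(\nabla\rho_i)\right|^2+Ce^{(m-2)\rho_i}|d\phi|^2\right)v_g .
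\]
At $t=0$ we have $\dot\rho_i=-x_i$ and $\ddot\rho_i=x_i^2-1$. Therefore, at $t=0$ and for every $s\in\R$,
\[
\sum_i\partial_t^2e^{s\rho_i}=s(s-m),\qquad\sum_i\nabla\ddot\rho_i=\sum_i\dot\rho_i\nabla\dot\rho_i=0,\qquad\sum_i|d\phi(\nabla\dot\rho_i)|^2=|d\phi|^2 .
\]
Using $m-2-C=-\frac13(2m-3)(m-4)$, we obtain
\[
\sum_{i=1}^{m+1}\left.\frac{d^2}{dt^2}\right|_{t=0}E_2^c(\phi_{i,t})=-(m-4)\int_{\s^m}\left(2|\tau(\phi)|^2+\frac{(m-2)(2m-3)}{3}|d\phi|^2\right)v_g<0 .
\]
Since $\phi$ is a critical point, each term on the left is the Hessian of $E_2^c$ evaluated on $d\phi(\nabla x_i)$. At least one of them is negative.
\end{proof}

\end{document}
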